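\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ze}{{\mathbb Z}[\epsilon]}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}

\title{Rational curves on twisted elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the elliptic surfaces $g(u)y^2=x^3+1$ with $g=s^{-15}(u^{15}-1)^{15}+1$. They have Kodaira dimension 1 and infinitely many sections. If $s$ is a prime $p\equiv 1\bmod 3$, we prove that every rational or elliptic multisection whose monodromy group has order prime to $p$ is a section, and we list the sections. This determines all rational curves of degree $<p$ over the base, on a surface defined over $\Q$. Multisections whose monodromy group has order divisible by $p$ are left open. For transcendental $s$ there is no restriction, and we deduce that no algorithm decides whether 2 points of a smooth projective variety lie on a rational curve.
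\end{abstract}

\maketitle

Koll\'ar \cite{kol} found all affine lines on the Pell surfaces $x^2-g(u)y^2=1$ with $\deg g$ even. He also pointed out that he knew of no projective counterpart over $\bar\Q$: a surface of Kodaira dimension $\geq 0$ that has infinitely many rational curves, together with a complete list of them.

Over $\C$ the situation is better. Ulmer \cite{ulm} proved that a very general elliptic surface over $\PP^1$ with a section and with $p_g\geq 2$ has no rational multisection besides the zero section; he also records a related construction of Bogomolov and Tschinkel. Examples with infinitely many sections are in \cite[Exmp.11]{kol}. These arguments discard countably many subvarieties of a parameter space, so they need a transcendental parameter. Bounding the degree of the multisection over the base does not remove this need, since infinitely many curve classes remain.

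Here we replace transcendence by a $p$-adic inequality. This gives explicit surfaces over $\Q$ on which we control all curves of degree $<p$ over the base, and many others.

\begin{defn}\label{X.defn}
Let $\epsilon$ be a primitive cube root of unity and $E:=(y^2=x^3+1)$. We let $\Ze$ act on $E$ by $\epsilon(x,y)=(\epsilon x,y)$. For $s\neq 0$ set
$$
w:=\frac{u^{15}-1}{s}\quad\mbox{and}\quad g(u):=w^{15}+1.
$$
Let $\pi:X_s\to\PP^1_u$ be the relatively minimal, smooth, projective model of
$$
\bigl(g(u)y^2=x^3+1\bigr)\subset\A^3_{xyu}.
$$
We always have $s^{15}\neq 1$, so $g$ has 225 distinct roots. Thus $\pi$ has 226 singular fibers, all of type $I_0^*$, the canonical class is 111 times a fiber, and the Kodaira dimension is 1. Besides the 4 sections of order $\leq 2$, we have the section
$$
\Sigma:=(x=w^5,\ y=1).
$$

A {\it multisection} is an irreducible curve $R\subset X_s$ that dominates $\PP^1_u$. Its {\it degree} and {\it monodromy group} are those of $R\to\PP^1_u$, and its {\it genus} is the geometric genus. We call $R$ {\it tame at $p$} if $p$ does not divide the order of its monodromy group. Every multisection of degree $<p$ is tame at $p$.
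\end{defn}

\begin{thm}\label{main.thm}
Let $R\subset (X_s)_{\C}$ be a multisection of degree $d$ and genus $\gamma$. Assume one of the following.
\begin{enumerate}
\item $s$ is a nonzero integer divisible by a prime $p\equiv 1\bmod 3$, and $R$ is tame at $p$.
\item $s$ is transcendental.
\end{enumerate}
Then either $R$ is a section or $d\leq 8(\gamma-1)$. In both cases the group of sections of $X_s$ is $\Ze\cdot\Sigma\oplus(\Z/2)^2$.
\end{thm}

\begin{cor}\label{main.cor}
Let $p\equiv 1\bmod 3$ be a prime. The rational curves on $X_p$ that have degree $<p$ over $\PP^1_u$ are the 1130 components of the singular fibers and the sections $a\Sigma+T$, where $a\in\Ze$ and $2T=0$. \qed
\end{cor}

For fixed $N$, the integers having a prime factor $p>N$ with $p\equiv 1\bmod 3$ have density 1. So, for almost all $s\in\Z$, this list contains every rational curve on $X_s$ of degree $\leq N$.

This falls short of the example that Koll\'ar asks for. I expect that $X_p$ has no other rational curves, but I can not exclude multisections that are not tame; see Remark~\ref{wild.rem}.

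\medskip

The motivation for \cite{kol} was a theorem of Kanel-Belov and Chilikov \cite{kbc}: the existence of an embedding of $\A^{11}$ into an affine variety is undecidable. In the same way, the second case of Theorem~\ref{main.thm} leads to an undecidable problem about rational curves on smooth projective varieties.

\begin{thm}\label{two.pts.thm}
Let $s$ be transcendental and $A\subset\Z$ a recursively enumerable set. There are a smooth projective variety $M$, a point $q\in M$ and a locally closed embedding $\A^1\to M$, $a\mapsto q_a$, all defined over $\Q(\epsilon,s)$, such that for $a\in\C$ the following are equivalent.
\begin{enumerate}
\item Some irreducible rational curve in $M_{\C}$ contains $q$ and $q_a$.
\item $a\in A$.
\end{enumerate}
In particular, there is a single $M$ for which no algorithm decides whether 2 given points lie on a rational curve.
\end{thm}

The proof of Theorem~\ref{main.thm} is a count of zeros and poles. A multisection gives a map from a double cover of $R$ to $E$. From the pull-back of $dx/y$ we build a rational function $\Theta$ on $R$, whose degree is bounded in terms of $d$ and $\gamma$ alone. If the genus is small, then $R$ contains many disjoint non-archimedean discs over which the double cover is a copy of a large open subset of the curve $v^2=w^{15}+1$. We show that $\Theta$ has at least 14 zeros on each of them. That is too many, so $\Theta=0$, and this case is easy to analyze.

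The use of $p$-adic analysis to avoid countably many Noether--Lefschetz loci is due to Maulik and Poonen \cite{mp}, who work with one family at a time. Our estimate is of a different kind, and applies to all tame base changes at once. Taking logarithms and counting zeros on discs is in the spirit of Coleman \cite{col}.

Section~\ref{sec.1} derives Theorem~\ref{two.pts.thm} and an analog for affine lines. The function $\Theta$ is studied in Section~\ref{sec.2}. The local results are in Sections~\ref{sec.3}--\ref{sec.4}, and Theorem~\ref{main.thm} is proved in Section~\ref{sec.5}.

\section{Applications to undecidability}\label{sec.1}

Both proofs in this section rest on an idea of Denef \cite{den78}: the multiples of a section can be told apart by their expansions at one point. We then use a birational modification to impose a polynomial equation on these expansions.

\begin{say}[Proof of Theorem~\ref{two.pts.thm}]
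Recursively enumerable sets are Diophantine over $\Z$ by \cite{mat}, and $\Z$ is Diophantine over $\Ze$ by \cite{den75}. Two equations $F=G=0$ over $\Ze$ can be combined into $F^2-2G^2=0$. Thus there is a polynomial $\Phi$ with coefficients in $\Ze$ such that
$$
A=\{a_0\in\Ze : \Phi(a_0,\dots,a_n)=0\mbox{ for some }a_1,\dots,a_n\in\Ze\}.
$$
Fix $m\geq\max\{2,\deg\Phi\}$.

At the points $u=1$ and $u=\epsilon$ the function $w$ is a local coordinate, the fiber of $X_s$ is $E$, and $\Sigma$ passes through $(0,1)\in E$. The annihilator of this point is $(1-\epsilon)$. Set $\Sigma':=(1-\epsilon)\Sigma$. By Theorem~\ref{main.thm}, the sections that pass through the origin of one of these 2 fibers are exactly the $a\Sigma'$ for $a\in\Ze$, and they pass through both origins.

The function $x/y$ is a local equation of the zero section near these origins. After untwisting by $\sqrt g$, the section $a\Sigma'$ pulls $dx/y$ back to $5a(1-\epsilon)w^4dw/\sqrt g$. Hence a suitable constant multiple $z$ of $x/y$ satisfies
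$$
z|_{a\Sigma'}=aw^5+(\mbox{higher terms})
\eqno{(*)}
$$
at both points, for every $a\in\Ze$.

Let $Y$ be the irreducible component of the $(n+2)$-fold fiber power of $X_s\to\PP^1$ that dominates $\PP^1$. Let $o_1,o_2\in Y$ be the origins over $u=1$ and $u=\epsilon$. They are smooth points, with local coordinates $w,z_0,\dots,z_{n+1}$. Set
$$
\Phi^h:=w^{5m}\Phi(z_0/w^5,\dots,z_n/w^5).
$$
Consider the subscheme $(w^{5m}=\Phi^h-z_{n+1}=0)$ near $o_1$ and the subscheme $(w^5=z_0=0)$ near $o_2$. Their closures in $Y$ are supported in different fibers. Blow them up. The blow-up has charts
$$
U_1:=\bigl(\Phi^h-z_{n+1}=\tau_1w^{5m}\bigr)\quad\mbox{and}\quad U_2:=\bigl(z_0=\tau_2w^5\bigr).
$$
They are smooth along the lines over $o_1$ and $o_2$, as we see by differentiating with respect to $z_{n+1}$ and $z_0$. Let $M$ be a projective resolution of the blow-up that is an isomorphism over the smooth locus. Set
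$$
q:=(o_1,\ \tau_1=0)\quad\mbox{and}\quad q_a:=(o_2,\ \tau_2=a).
$$

If $\Phi(a_0,\dots,a_n)=0$ with $a_i\in\Ze$, then by $(*)$ the birational transform of the section $(a_0\Sigma',\dots,a_n\Sigma',0)$ passes through $q$ and $q_{a_0}$.

Conversely, let $B\subset M$ be a rational curve through $q$ and $q_a$. It dominates $\PP^1$, so its image in each factor $X_s$ is a rational multisection. By Theorem~\ref{main.thm} these images are sections. Since $M\to Y$ is an isomorphism near $q$ outside $(w=0)$, the curve $B$ is the birational transform of a section $(a_0\Sigma',\dots,a_{n+1}\Sigma')$. The equation of $U_1$ shows that $z_{n+1}|_B$ vanishes to order $\geq 5m>5$ at $q$. Thus $a_{n+1}=0$, and then $z_{n+1}|_B=0$. Therefore
$$
0=\tau_1(q)=\Phi(a_0,\dots,a_n)\quad\mbox{and}\quad a=\tau_2(q_a)=a_0.
$$
So $a\in A$. For the last assertion choose $A$ non-recursive. \qed
\end{say}

Koll\'ar suggests in \cite[Rem.7]{kol} that the dimension 11 in \cite{kbc} is not essential. If quasi-affine targets are allowed, it can be lowered to 1. The closest earlier result is that of Pheidas and Zahidi \cite{pz}, where a specified coordinate is required to be non-constant. The additional point here is to get rid of the vertical lines.

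\begin{prop}
No algorithm decides whether a smooth quasi-affine variety over $\Q$ admits a non-constant morphism from $\A^1_{\C}$.
\end{prop}

Proof. We use the following from \cite[Thm.2 and Exmp.5]{kol}. A morphism from $\A^1$ to the Pell surface $x^2-(u^2-1)y^2=1$ on which $u$ is non-constant factors through a section. The sections have coordinates in $\Z[u]$, and the values of $y$ on them at $u=1$ are exactly the integers.

Given $\Phi\in\Z[y_1,\dots,y_n]$, we can compute an integer $c>0$ such that $c/4$ is not a critical value of $\Phi^2$. As in \cite{poo}, the polynomial $\Psi:=c(y_0^2-y_0)+\Phi^2$ defines a smooth hypersurface, and it has an integral zero iff $\Phi$ does. The equations
$$
x_i^2-(u^2-1)y_i^2=1\quad(0\leq i\leq n),\qquad \Psi(y_0,\dots,y_n)=(u-1)z
$$
define a smooth variety. Remove from it the closed subset where
$$
u^2=1\quad\mbox{and}\quad (z^2-2)\textstyle{\prod_i}(2y_i-1)=0,
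$$
and call the result $U$.

The fibers of $u:U\to\A^1$ over $u\neq\pm1$ are tori. On the other 2 fibers each coordinate omits a value. So $u$ is non-constant on every non-constant map $\A^1\to U$, and evaluating at a point where $u=1$ gives an integral zero of $\Psi$. Conversely, an integral zero gives a section with coordinates in $\Z[u]$, and such a section avoids the removed subset. \qed

\section{A function attached to a multisection}\label{sec.2}

In this section $k$ is an algebraically closed field of characteristic 0.

\begin{say}[Double covers]\label{setup.say}
Let $D$ and $C_s$ be the smooth projective models of
$$
v^2=w^{15}+1\quad\mbox{and}\quad v^2=g(u).
$$
They have genus 7 and 112. Set $\phi_D:=(w^5,v):D\to E$ and let $\phi_s:C_s\to D\to E$ be the composite. Note that $\phi_s$ has degree 75 and is totally ramified over the origin. We write $\iota$ for the involution $v\mapsto -v$ on any of our curves, and call a map $\phi$ to $E$ {\it odd} if $\phi\circ\iota=-\phi$.

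From now on $R$ denotes the normalization of a multisection, $f:R\to\PP^1_u$ the projection, $d$ its degree and $\gamma$ the genus. Unless $R$ is the zero section, $k(R)=k(u,x,y)$.

If $g$ is a square in $k(R)$, then $R$ maps to $C_s$ with degree $d/2$, hence
$$
2\gamma-2\geq 111d.
\eqno{(\ref{setup.say}.1)}
$$
Otherwise $v^2=g$ defines a double cover $C\to R$, and $\phi:=(x,yv):C\to E$ is an odd morphism. For the zero section we take $\phi=0$. Define $P,\Theta\in k(R)$ by
$$
\phi^*\frac{dx}{y}=P\,\frac{dw}{v}\quad\mbox{and}\quad
\Theta:=w\frac{dP}{dw}-4P=w^5\frac{d}{dw}\Bigl(\frac{P}{w^4}\Bigr).
\eqno{(\ref{setup.say}.2)}
$$
Since $\phi_D^*(dx/y)=5w^4dw/v$, we see that $\Theta=0$ iff $\phi^*(dx/y)$ is a constant multiple of the pull-back of $\phi_s^*(dx/y)$.
\end{say}

\begin{lem}\label{poles.lem}
The number of poles of $\Theta$, counted with multiplicity, is at most
$$
\tfrac{291}{2}d+6(\gamma-1).
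$$
\end{lem}

Proof. Set $\omega:=\phi^*(dx/y)$; it is regular on $C$. The map $w:R\to\PP^1$ has degree $15d$. Let $e$ be its ramification index at a point $t\in R$.

Assume that $w(t)\neq\infty$. Then $P\,dw=v\omega$ is regular on $C$ above $t$, hence it is regular at $t$. Thus $\ord_tP\geq 1-e$. If $e=1$ then $\Theta$ is regular at $t$. If $e\geq 2$ then $\Theta$ has a pole of order at most $2e-1\leq 3(e-1)$.

By the Hurwitz formula, the sum of $e-1$ over all points of $R$ is $30d+2\gamma-2$. There are at most $d$ points over $w=\infty$, so they contribute at least $14d$ to this sum. Hence $\Theta$ has at most $3(16d+2\gamma-2)$ poles where $w$ is finite.

Next assume that $w(t)=\infty$. The quadratic differential $P^2dw^2/(w^{15}+1)$ on $R$ pulls back to $\omega^2$, so it has at most a simple pole at $t$. That is,
$$
2\ord_tP-2(e+1)+15e\geq -1.
$$
So $P$ has a pole of order $<\tfrac{13}{2}e$. The operator $w\,d/dw$ does not increase the order of poles at $t$. Thus these points contribute at most $\tfrac{13}{2}\cdot 15d$. Adding the 2 bounds gives the claim. \qed

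\begin{lem}\label{theta.zero.lem}
If $\Theta=0$ then one of the following holds.
\begin{enumerate}
\item $R$ is a section and it lies in $\Ze\cdot\Sigma\oplus(\Z/2)^2$.
\item $2\gamma-2\geq 35d$.
\end{enumerate}
\end{lem}

Proof. Let $E'$ be the image of $(\phi_s,\phi):C\to E\times E$. A nonzero invariant 1-form vanishes on $E'$, so $E'$ is a translate of an elliptic curve. It is stable under $-1$ since both maps are odd. The first projection $E'\to E$ is \'etale and Galois.

As $\phi_s$ is totally ramified over the origin, it factors through no nontrivial \'etale cover of $E$. Hence $C_s\times_EE'$ is connected. The field $k(C)$ is generated by $k(C_s)$ and the coordinates of $\phi$, so $C=C_s\times_EE'$. In particular $E'\to E$ has degree $d$.

Let $T\in E$ be one of the 3 points of order 2, and $n_T$ the number of fixed points of $-1$ on $E'$ over $T$. A nontrivial involution of a genus 1 curve has at most 4 fixed points, so $\sum_Tn_T\leq 4$. There are 75 roots $b$ of $g$ with $\phi_s(b,0)=T$. Over each of them, $f:R=C/\iota\to C_s/\iota$ has $(d-n_T)/2$ ramification points. If $d\geq 2$, this gives
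$$
2\gamma-2\geq -2d+\tfrac{75}{2}(3d-4)\geq -2d+\tfrac{75}{2}d\geq 35d.
$$

It remains to consider $d=1$. Sections correspond to odd maps $C_s\to E$. Evaluation at the point at infinity shows that these form the group $\Hom(\Jac C_s,E)\oplus E[2]$. Let $\Lambda$ be the submodule of $\Hom(\Jac C_s,E)$ where $\Theta=0$. Every elliptic curve in $E\times E$ is killed by a nonzero homomorphism to $E$. So, by the first paragraph, each element of $\Lambda$ is linearly dependent on $\phi_s$ over $\Ze$.

Thus $\Lambda$ is finitely generated, torsion free and of rank 1, hence free. Write $\phi_s=a\circ\phi_1$ for a generator $\phi_1$. Total ramification forces $\deg a=1$. So $\Lambda$ is generated by $\phi_s$, which corresponds to $\Sigma$. \qed

\section{Maps from an open subset of $v^2=w^{15}+1$}\label{sec.3}

\begin{say}[The base field]\label{field.say}
From now on $k$ is an algebraically closed field of characteristic 0, complete for a non-archimedean absolute value, with residue field $\kappa$. We assume one of the following.
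\begin{enumerate}
\item $\kappa$ has characteristic $p\equiv 1\bmod 3$ and $0<|s|\leq|p|=1/p$.
\item $\kappa$ has characteristic 0 and $0<|s|<1$.
\end{enumerate}
Set $\rho:=1/|s|$. The curves $D$ and $E$ have good reductions $\bar D$ and $\bar E$. In the first case $\bar E$ is ordinary. So in both cases its endomorphism ring is $\Ze$.

We use Berkovich curves \cite[Chap.4]{ber}. Let $\xi_D\in D^{\rm an}$ be the point that reduces to the generic point of $\bar D$. Its complement is the disjoint union of the open residue discs. Define $\xi_E\in E^{\rm an}$ similarly. Finally set
$$
W:=(|w|<\rho)\subset D^{\rm an}.
$$
It contains $\xi_D$. It is a ramified double cover of a disc, hence connected.
\end{say}

\begin{lem}\label{hom.lem}
The $\Q(\epsilon)$-vector space $V:=\Hom(\Jac\bar D,\bar E)\otimes\Q$ is spanned by the reduction of $\phi_D$.
\end{lem}

Proof. The reduction of $\phi_D$ is non-constant, so we need to show that $\dim V\leq 1$. Let $\zeta$ be a primitive 15th root of unity and $\sigma(w,v):=(\zeta w,v)$. The basis $w^{i-1}dw/v$ of the regular 1-forms shows that the eigenvalues of $\sigma^*$ on $H^1(\bar D,\OO)$ are
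$$
\zeta^{-i}\quad\mbox{for}\quad 1\leq i\leq 7,
\eqno{(\ref{hom.lem}.1)}
$$
each with multiplicity 1.

Let $H$ denote $H^1(\ ,\OO)$ if $\kappa$ has characteristic 0, and $H^1_{\rm et}(\ ,\Q_p)$ if it has characteristic $p$. In either case $H(\bar E)$ has dimension 1. A basis of $V$ gives a surjection of $\Jac\bar D$ onto a power of $\bar E$, which splits up to isogeny. Therefore
$$
V\otimes_{\Q(\epsilon)}H(\bar E)\to H(\bar D)
$$
is injective, and it commutes with $\sigma^*$. In characteristic $p$, Artin--Schreier theory embeds $H^1_{\rm et}(\bar D,\F_p)\otimes\kappa$ into $H^1(\bar D,\OO)$, and reduction modulo $p$ is injective on 15th roots of unity. So in both cases the eigenvalues of $\sigma^*$ on $V$ are simple and occur in (\ref{hom.lem}.1).

The characteristic polynomial of $\sigma^*$ on $V$ has coefficients in $\Q(\epsilon)$. Since $7\equiv 1\bmod 3$, the set of exponents $i$ that occur is stable under multiplication by 7 modulo 15. The orbits of the nonzero residues are
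$$
\{1,7,4,13\},\quad\{2,14,8,11\},\quad\{3,6,12,9\},\quad\{5\},\quad\{10\}.
$$
Only $\{5\}$ is contained in $\{1,\dots,7\}$. \qed

\begin{prop}\label{exact.prop}
Let $\phi:W\to E^{\rm an}$ be an odd analytic map. Then there are $c\in k$ and a power series $Q(w)$, convergent for $|w|<\rho$, such that
$$
\phi^*\frac{dx}{y}=cw^4\frac{dw}{v}+d(vQ).
$$
\end{prop}

Proof. The map $\phi$ gives a point of $E$ over the completed residue field of $\xi_D$. Reducing it we get a point of $\bar E$ over $\kappa(\bar D)$, that is, an odd morphism $\bar\phi:\bar D\to\bar E$. This construction is $\Ze$-linear in $\phi$.

By Lemma~\ref{hom.lem} there are an integer $N\geq 1$ and $b\in\Ze$ such that $N\bar\phi-b\bar\phi_D$ is constant. An odd constant is 2-torsion, so after doubling $N$ and $b$ we may assume that it is 0. Set $\chi:=N\phi-b\phi_D$. Then $\chi(\xi_D)$ lies in the residue disc of the origin.

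Every other point $\eta\in W$ lies in an open disc. So the completed residue field of $\eta$ has residue field $\kappa$ or $\kappa(t)$. By L\"uroth's theorem neither contains $\kappa(\bar E)$, hence $\chi(\eta)\neq\xi_E$. Thus $\chi(W)$ is a connected subset of $E^{\rm an}\setminus\{\xi_E\}$, and it lies in the residue disc of the origin.

The formal logarithm of $E$ converges on this disc. Normalize it so that its differential is $dx/y$. Then $\psi:=\log\circ\chi$ is an analytic function on $W$ and $d\psi=\chi^*(dx/y)$. Since $\psi\circ\iota=-\psi$, we can write $\psi=NvQ(w)$ with $Q$ analytic for $|w|<\rho$. Take $c:=5b/N$. \qed

\section{Counting zeros on a disc}\label{sec.4}

We can write $d(vQ)=P\,dw/v$, where
$$
P=\tfrac{15}{2}w^{14}Q+(w^{15}+1)Q'.
$$
If $Q$ is a nonzero polynomial, then $P$ and $wP'-4P$ have degree $\geq 14$. The next result says that this persists for power series.

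\begin{prop}\label{zeros.prop}
Let $Q$ be a power series convergent for $|w|<\rho$, and define $P$ as above. If $\Theta:=wP'-4P$ is not identically 0, then it has at least 14 zeros in $(|w|<\rho)$, counted with multiplicity.
\end{prop}

Proof. Write $P=\sum P_nw^n$ and $\Theta=\sum\Theta_nw^n$, so that $\Theta_n=(n-4)P_n$. Assume that $\Theta$ has exactly $i\leq 13$ zeros. By the theory of Newton polygons, $\Theta_i\neq 0$ and
$$
|\Theta_n|\rho^n\leq|\Theta_i|\rho^i\quad\mbox{for every }n.
\eqno{(\ref{zeros.prop}.1)}
$$
We contradict this using a linear relation among the $P_n$. Set $j_r:=i+1+15r$ and
$$
c_m:=\prod_{r=0}^{m-1}\frac{-2j_r}{2j_r+15}\quad\mbox{for }m\geq 0.
$$

\medskip
{\it Claim \ref{zeros.prop}.2.} $|c_m|\leq 30m+13$ in case (\ref{field.say}.1), and $|c_m|=1$ in case (\ref{field.say}.2).
\medskip

The second case is clear. In the first, both the numerator and the denominator are, up to sign, products of $m$ consecutive terms of an arithmetic progression with difference 30, which is prime to $p$. Among such terms the number of multiples of $p^a$ is $\lfloor m/p^a\rfloor$ or $\lfloor m/p^a\rfloor+1$. The factors of the denominator are positive and at most $30m+13$, so none is divisible by $p^a$ once $p^a>30m+13$. Summing over $a$ gives $\ord_pc_m\geq-\log_p(30m+13)$, as claimed.

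\medskip

Since $\rho>1$, the series $\sum_mc_mP_{i+15m}$ converges. It is a continuous linear function of $Q$, for the supremum norm on any closed disc with radius strictly between 1 and $\rho$. For $Q=w^j$ we have
$$
P=\bigl(j+\tfrac{15}{2}\bigr)w^{j+14}+jw^{j-1}.
$$
As $i\leq 13$, this contributes to the series only if $j=j_m$ for some $m\geq 0$. The contribution is then $c_{m+1}(j_m+\tfrac{15}{2})+c_mj_m=0$. So the series is 0 for every $Q$. Multiplying by $i-4$ we obtain
$$
\Theta_i=-(i-4)\sum_{m\geq 1}\frac{c_m}{i-4+15m}\,\Theta_{i+15m}.
$$
In case (\ref{field.say}.2), this and (\ref{zeros.prop}.1) give $1\leq\rho^{-15}$, which is false. In case (\ref{field.say}.1), we use $|1/n|\leq n$ for positive integers $n$, and $\rho\geq p\geq 7$. We get
$$
1\leq\max_{m\geq 1}\ (30m+13)(15m+9)\,7^{-15m},
$$
which is also false. \qed

\section{Proof of Theorem~\ref{main.thm}}\label{sec.5}

Tameness is used only in the following lemma.

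\begin{lem}\label{split.lem}
Let $R$ be a smooth, projective curve of genus $\gamma$ over $k$ and $f:R\to\PP^1$ a morphism of degree $d$. Assume that the order of its monodromy group is invertible in $\kappa$. Let $B_1,\dots,B_n\subset(\PP^1)^{\rm an}$ be distinct open residue discs. Then at least
$$
(n-4)d-4(\gamma-1)
$$
of the connected components of the $f^{-1}(B_j)$ map isomorphically onto their images.
\end{lem}

Proof. The local degree of $f$ at any point of $R^{\rm an}$ divides the order of the monodromy group. Thus $f$ is topologically tame, and the Hurwitz formula for wide open domains \cite[Sec.4.5]{ctt} takes its classical form. Namely, let $U$ be a component of $f^{-1}(B_j)$ of degree $e$, with genus $\gamma_U$ and with $b_U\geq 1$ ends. Let $r_U$ be the degree of the ramification divisor of $f$ on $U$. Then
$$
2-2\gamma_U-b_U=e-r_U.
$$
So $r_U\geq e-1$, and $e\leq 2r_U$ if $e\geq 2$. The sum of the $r_U$ is at most $2d+2\gamma-2$, while the degrees of all the components add up to $nd$. \qed

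\begin{say}[End of the proof]
In case (\ref{main.thm}.1), extend the $p$-adic absolute value to $\C$. In case (\ref{main.thm}.2), extend an $s$-adic absolute value from $\Q(s)$ to $\C$. Let $k$ be the completion. It satisfies the assumptions of Paragraph~\ref{field.say}. The base change to $k$ preserves the degree, the genus and the monodromy group of a multisection.

We use the notation of Paragraph~\ref{setup.say}. If $g$ is a square in $k(R)$ then $d\leq 8(\gamma-1)$ by (\ref{setup.say}.1). Otherwise we have the function $\Theta$. If $\Theta=0$ then Lemma~\ref{theta.zero.lem} shows that either $R$ is one of the listed sections or $d\leq 8(\gamma-1)$.

Assume now that $\Theta\neq 0$. The 15 residue discs
$$
B_\zeta:=(|u-\zeta|<1)\quad\mbox{for}\quad\zeta^{15}=1
$$
are distinct. On each of them $u^{15}-1$ is a coordinate, so $w$ maps $B_\zeta$ isomorphically onto $(|w|<\rho)$. By Lemma~\ref{split.lem}, there are at least $11d-4(\gamma-1)$ disjoint open subsets $U\subset R^{\rm an}$ that $w$ maps isomorphically onto $(|w|<\rho)$.

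The preimage of such a $U$ in $C^{\rm an}$ is identified with $W$ by the functions $w$ and $v$. We can thus apply Proposition~\ref{exact.prop} to the restriction of $\phi$. The term $cw^4$ does not contribute to $\Theta$, and $\Theta|_U\neq 0$ since $\Theta$ is a nonzero rational function. By Proposition~\ref{zeros.prop}, $\Theta$ has at least 14 zeros in $U$.

A rational function has as many zeros as poles. So Lemma~\ref{poles.lem} gives
$$
14\bigl(11d-4(\gamma-1)\bigr)\leq\tfrac{291}{2}d+6(\gamma-1).
$$
This says that $17d\leq 124(\gamma-1)$, hence $d\leq 8(\gamma-1)$.

Finally, a section has trivial monodromy and genus 0, so it violates this inequality. Thus $\Theta=0$ for every section, and Lemma~\ref{theta.zero.lem} determines the group of sections. \qed
\end{say}

\begin{rem}\label{wild.rem}
Lemma~\ref{split.lem} is false without tameness. For $f(t)=t^p$, the preimage of each $B_\zeta$ is a single disc of degree $p$ that contains no ramification point.

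The rest of the proof is unaffected. If $p\equiv 1\bmod 3$ and $R$ is a rational multisection of $X_p$ of degree $d\geq 2$, it shows that fewer than $\tfrac{291}{28}d$ of the $15d$ sheets over the discs $B_\zeta$ split off. I do not know how to rule this out.
\end{rem}

\begin{ques}
Is there a prime $p$ such that every rational multisection of $X_p$ is a section?
\end{ques}

\end{document}
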